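\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\Y}{{\mathbf Y}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bD}{{\boldsymbol\Delta}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\s}{{\mathbf s}}
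\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\zt}{{\tilde z}}
\newcommand{\um}{\underline{m}}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\large\bf A short proof of the central limit theorem for eigenvalues of a\\ high-dimensional spatial-sign covariance matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li, Wang, Yao and Zhou proved a central limit theorem for linear spectral statistics of a high-dimensional sample spatial-sign covariance matrix, assuming five moments. This paper gives a short proof of their theorem that needs only four. The matrix is reached from a deterministic one by inserting the observations one at a time. Along this path the log-determinant is, up to a negligible error, a martingale plus an explicit drift, so that one Taylor expansion yields normality, the mean and the covariance. All resolvent estimates are made away from the real axis. The generalized Mar\v{c}enko-Pastur law is obtained on the way.
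\end{abstract}

\section{Introduction}

Consider independent observations $\bx_1,\ldots,\bx_n$ of a population in $\mathbb R^p$ whose location $\m$ is known. Put $\s(\y)=\y/\|\y\|$ for $\y\ne\mathbf 0$, and $\s(\mathbf 0)=\mathbf 0$. The matrix
\[
\B_n=\frac pn\sum_{j=1}^n\s(\bx_j-\m)\s(\bx_j-\m)'
\]
is called the sample \emph{spatial-sign covariance matrix} (SSCM). It depends only on the directions of the data, and it is a standard tool of robust multivariate analysis \citep{L99,V00}. We are interested in its \emph{linear spectral statistics} (LSSs) when $p$ and $n$ grow proportionally.

For sample covariance matrices, the central limit theorem (CLT) for LSSs is due to \citet{BS04}. General fourth moments were treated by \citet{PZ08} and \citet{NY16}. For the SSCM, \citet{LZ17} dealt with elliptical populations, and \citet{YZC21} with further special cases. The general result is Theorem 2.2 of \citet{LWYZ}, which covers populations $\bx=\m+w\A^{1/2}\z$ where $\z$ has i.i.d.\ coordinates with five moments. \citet{CW25} extended it to regularly varying coordinates of index larger than four. Their proof computes mixed moments of self-normalized variables and then follows the strategy of Bai and Silverstein. More recently, \citet{YZ26} gave an abstract CLT under conditions on quadratic forms, which include moment bounds of every order and confinement of the spectrum with overwhelming probability.

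The proof in \citet{LWYZ} first truncates and recentres the data and regularizes a contour. It then treats separately the finite-dimensional distributions, tightness up to the real axis, and the bias. The normalization by $\|\bx_j-\m\|$ is handled by enumerating index patterns in moments of order up to eight. The aim of the present paper is to prove the same theorem without these steps. The fifth moment turns out to be unnecessary.

Our proof rests on three observations. First, write $\B_n=\sum_j\br_j\br_j'$, and let $(b\T-z\I)^{-1}$, with $b=b(z)$, be the deterministic equivalent of its resolvent. The matrices
\[
\sum_{i\le j}\br_i\br_i'+\Big(1-\frac jn\Big)b\T-z\I,\qquad j=0,\ldots,n,
\]
all have this same deterministic equivalent. Consequently the first-order error of the approximation cancels from each increment of the log-determinant. What is left to compute is one trace of two resolvents, and it solves the scalar equation $y'=y^2$. Second, after centring, a self-normalized quadratic form is exactly an ordinary traceless quadratic form divided by a variable close to one. This replaces the moment enumeration. Third, a very crude bound of the form $\exp(K|\Im z|^{-N})$, which Gronwall's inequality provides, already implies tightness across the real axis.

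These devices have precedents. Adding rank-one terms successively and solving the resulting equation by characteristics goes back to \citet{MP67}. Our path is a discrete relative of the random characteristics of \citet{SW19}; see \citet{CES24} for products of resolvents along such flows, and \citet{MM26} for local laws of sample covariance matrices. Expanding a log-determinant one vector at a time is the idea of Girko's method \citep{G98}. The third observation is an elementary case of the log log theorems of \citet{C26} and \citet{L40}. The formulas for quadratic forms in Lemma \ref{quad} are those of \citet{LWYZ} and \citet{CW25}, and only their derivation here is new. Apart from basic facts about the Mar\v{c}enko-Pastur equation, the outside results we use are the limits of the extreme eigenvalues of a white sample covariance matrix, a fourth moment inequality for quadratic forms, and the martingale CLT. No earlier CLT for LSSs is used.

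Section \ref{sec:results} states the results and Section \ref{sec:proofs} proves them. Four auxiliary lemmas are stated and proved in the Appendix.

\section{Spectral theory of a high-dimensional sample SSCM}\label{sec:results}

\subsection{Preliminary definitions}\label{sec:def}

We write $F^{\X}$ for the \emph{empirical spectral distribution} (ESD) of a symmetric matrix $\X$. The Stieltjes transform of a probability measure $F$ is $\int(x-z)^{-1}dF(x)$. The symbol $\circ$ is the Hadamard product, $\|\cdot\|$ is the Euclidean or spectral norm, and a prime on a vector or matrix denotes transposition. Covariances of complex variables are bilinear, without conjugation.

Two tight sequences of random vectors $(\Y_n)$ and $(\bxi_n)$ are \emph{asymptotically equal in distribution} if $\E\phi(\Y_n)-\E\phi(\bxi_n)\to0$ for every bounded continuous $\phi$. If the $\bxi_n$ are Gaussian with covariance matrices bounded away from singularity, this implies $\PP(\Y_n\in C)-\PP(\bxi_n\in C)\to0$ for every Borel set $C$ whose boundary is Lebesgue-null. The definition in \citet{LWYZ} is worded with all Borel sets. It has to be read in the present weak sense, which is the one their proof addresses, because LSSs of discrete data are discrete.

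\subsection{Model assumptions}

The observations are
\begin{equation}\label{model}
\bx_j=\m+w_j\A^{1/2}\z_j,\qquad \z_j=(z_{1j},\ldots,z_{pj})',\qquad j=1,\ldots,n.
\end{equation}
Here $\A$ is a deterministic positive definite matrix with $\tr\A=p$. The real variable $w_j$ is almost surely nonzero and may depend on $\z_j$.

\medskip
\noindent\emph{Assumption} (a).\quad $n\to\infty$ and $c_n=p/n\to c\in(0,\infty)$.

\smallskip
\noindent\emph{Assumption} (b).\quad The eigenvalues of $\A$ lie in a fixed interval $[a_1,a_2]\subset(0,\infty)$, and $F^{\A}$ has a weak limit $H$.

\smallskip
\noindent\emph{Assumption} (c).\quad The $z_{ij}$ are i.i.d., with $\E z_{11}=0$, $\E z_{11}^2=1$ and $\E z_{11}^4=\tau<\infty$.

\medskip
Constant $w_j$ gives the independent components model, and Gaussian $\z_j$ gives the elliptical distributions.

\subsection{Limiting spectral distribution}

For $z\in\CC^+$, the equation
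\begin{equation}\label{mp}
z=-\frac1{\um}+c\int\frac{t\,dH(t)}{1+t\um}
\end{equation}
has exactly one solution $\um\in\CC^+$. It is the Stieltjes transform of $cF^{c,H}+(1-c)\delta_0$, where the probability measure $F^{c,H}$ is the generalized Mar\v{c}enko-Pastur law \citep{S95}.

\begin{theorem}\label{lsd}
Under Assumptions (a)--(c), $F^{\B_n}\to F^{c,H}$ weakly with probability one.
\end{theorem}

\subsection{CLT for linear spectral statistics}

The centring uses the matrix introduced by \citet{LWYZ},
\begin{equation}\label{T}
\T=\A-\frac2p\A^2-\frac{\tau-3}p\A^{1/2}\diag(\A)\A^{1/2}+\frac{2\tr\A^2+(\tau-3)\tr(\A\circ\A)}{p^2}\,\A .
\end{equation}
It satisfies $\tr\T=p$ and $\|\T-\A\|\le K/p$. Let $\tilde H_p=F^{\T}$, and let $\um_0(z)$ solve \eqref{mp} with $(c_n,\tilde H_p)$ in place of $(c,H)$. We abbreviate
\[
m=\um_0(z),\qquad m'=\um_0'(z),\qquad u=-1/m,\qquad \rho=1+zm .
\]
A tilde on a function of $z$ means that it is evaluated at $\zt$. With $\W(u)=\T^{1/2}(\T-u\I)^{-1}\T^{1/2}$, put
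\[
\zeta_p=\tfrac1p\tr(\T\circ\T),\qquad h_p(u)=\tfrac1p\tr[\W(u)\circ\T],\qquad g_p(u,\tilde u)=\tfrac1p\tr[\W(u)\circ\W(\tilde u)],
\]
and define
\begin{align*}
\mu_1(z)={}&\int\frac{c_n(m't)^2\,d\tilde H_p(t)}{m(1+mt)^3}-2m'\rho\int\frac{t^2\,d\tilde H_p(t)}{(1+mt)^2}\\
&+2c_nmm'\int\frac{tp^{-1}\tr\A^2-t^2}{1+mt}\,d\tilde H_p(t)\int\frac{t\,d\tilde H_p(t)}{(1+mt)^2},\\
\mu_2(z)={}&\frac{m'}{m^2}\big[c_n\partial_1g_p(u,u)-\rho h_p'(u)\big]+m'\big[\zeta_p\rho-c_nh_p(u)\big]\int\frac{t\,d\tilde H_p(t)}{(1+mt)^2},\\
\sigma_1(z,\zt)={}&2\partial_z\partial_{\zt}\Big[\log\frac{m-\tilde m}{m\tilde m(z-\zt)}+\Big(\frac{\tr\T^2}p+\frac1m+\frac1{\tilde m}\Big)\frac{\rho\tilde\rho}{c_n}-\rho-\tilde\rho\Big],\\
\sigma_2(z,\zt)={}&\partial_z\partial_{\zt}\Big[c_ng_p(u,\tilde u)+\frac{\zeta_p\rho\tilde\rho}{c_n}-\rho h_p(\tilde u)-\tilde\rho h_p(u)\Big].
\end{align*}
Here $\partial_1$ is the derivative in the first argument, and removable singularities are filled in. These are the four kernels of \citet{LWYZ}.

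\begin{theorem}\label{clt}
Let Assumptions (a)--(c) hold, and let $f_1,\ldots,f_k$ be analytic in a neighbourhood of
\[
I_c=\Big[\liminf_p\lambda_{\min}^{\T}\,1_{\{c<1\}}(1-\sqrt c)^2,\ \ \limsup_p\lambda_{\max}^{\T}(1+\sqrt c)^2\Big].
\]
Then the vector $\Y_n$ with coordinates $p\int f_i\,d(F^{\B_n}-F^{c_n,\tilde H_p})$ is asymptotically equal in distribution to a Gaussian vector $\bxi_n$ with
\begin{align*}
\E\xi_{ni}&=-\frac1{2\pi\mathrm i}\oint_{\mathcal C_1}f_i(z)\,[\mu_1(z)+(\tau-3)\mu_2(z)]\,dz,\\
\Cov(\xi_{ni},\xi_{nl})&=-\frac1{4\pi^2}\oint_{\mathcal C_1}\oint_{\mathcal C_2}f_i(z)f_l(\zt)\,[\sigma_1(z,\zt)+(\tau-3)\sigma_2(z,\zt)]\,dz\,d\zt .
\end{align*}
The disjoint contours $\mathcal C_1,\mathcal C_2$ wind once positively around $I_c$, and the $f_i$ are analytic on and inside them.
\end{theorem}

We take the $f_i$ real on the real line. A complex function is handled by splitting it into two such functions. The convergence of $F^{\A}$ plays no role in Theorem \ref{clt}.

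\begin{remark}
The proof produces the kernels in a shorter form. For complex symmetric matrices put $\X^\circ=\X-p^{-1}\tr(\T\X)\I$ and
\begin{align}
V(\X,\Y)&=\frac2n\tr(\T\X\T\Y)+\frac{\tau-3}n\tr\big[(\T^{1/2}\X\T^{1/2})\circ(\T^{1/2}\Y\T^{1/2})\big],\nonumber\\
U(\X,\Y)&=V(\X^\circ,\Y^\circ)-\frac2n\tr(\T\X\T\Y).\label{U}
\end{align}
With $\R=(\T-u\I)^{-1}$ and $\kappa(z,\zt)=n^{-1}\tr(\T\R\T\tilde\R)$, let
\begin{equation}\label{kernels}
\Gamma_n(z,\zt)=-2\log(1-\kappa(z,\zt))+U(\R,\tilde\R),\qquad
\Lambda_n(z)=\tfrac12\log(1-\kappa(z,z))-\tfrac12U(\R,\R).
\end{equation}
We check in Step 4 below that
\begin{equation}\label{match}
\mu_1+(\tau-3)\mu_2=-\Lambda_n'+O(1/p),\qquad \sigma_1+(\tau-3)\sigma_2=\partial_z\partial_{\zt}\Gamma_n .
\end{equation}
Note that $\Gamma_n=V(\R^\circ,\tilde\R^\circ)+2\sum_{l\ge2}\kappa^l/l$, that $V$ is a covariance form by \eqref{qcov}, and that $\kappa$ is a Gram kernel. So the covariance matrix in Theorem \ref{clt} is nonnegative definite for each large $n$.
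\end{remark}

\subsection{Example}

Take $f(x)=x^2$ and write $\alpha_l=p^{-1}\tr\T^l$. The statistic is $\tr\B_n^2-p(\alpha_2+c_n)$. By \eqref{match}, its approximate mean is $-2$ times the coefficient of $z^{-2}$ in $\Lambda_n$, and its approximate variance is $4$ times the coefficient of $(z\zt)^{-2}$ in $\Gamma_n$. At infinity, $\kappa$ has leading term $c_n\alpha_2/(z\zt)$ and $\R^\circ$ has leading term $-(\T-\alpha_2\I)/z^2$. The mean is therefore $-c_n\alpha_2$, and the variance is
\[
4c_n^2\alpha_2^2+8c_n(\alpha_4-2\alpha_2\alpha_3+\alpha_2^3)+\frac{4(\tau-3)}n\sum_{i=1}^p\big[(\T^2)_{ii}-\alpha_2\T_{ii}\big]^2 .
\]
For diagonal $\A$ this agrees with the example in \citet{LWYZ}.

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $n$ is large and $K$ is a constant that may change at each occurrence. The factors $w_j$ cancel from $\B_n$, so
\[
\B_n=\sum_{j=1}^n\br_j\br_j',\qquad \br_j=\sqrt{c_n}\,\s(\A^{1/2}\z_j),\qquad\|\br_j\|^2\le c_n .
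\]
Let $\E_j$ be the conditional expectation given $\mathcal F_j=\sigma(\br_1,\ldots,\br_j)$, and put
\[
\eps_j(\C)=\br_j'\C\br_j-n^{-1}\tr(\T\C).
\]
Lemma \ref{quad} describes the first three moments of $\eps_j(\C)$. It applies under $\E_{j-1}$ to any bounded $\mathcal F_{j-1}$-measurable $\C$.

\subsection{The interpolation}

Let $m_0(z)$ be the Stieltjes transform of $F^{c_n,\tilde H_p}$. For non-real $z$ define
\begin{equation}\label{b}
b=-z\um_0(z)=1-c_n\int\frac{x}{x-z}\,dF^{c_n,\tilde H_p}(x),\qquad \Q_0=(b\T-z\I)^{-1}.
\end{equation}
Then $u=z/b$ and $\R=b\Q_0$. The equation for $\um_0$ says that $z=u(1-n^{-1}\tr\T\R)$. This is the first of the identities
\begin{equation}\label{fix}
\frac1b=1+\frac1n\tr(\T\Q_0),\qquad \tr\Q_0=p\,m_0(z),
\end{equation}
and the second follows from it and from $b\tr(\T\Q_0)-z\tr\Q_0=p$.

For $1\le j\le n$ set
\[
\Q_j=\Big(\sum_{i\le j}\br_i\br_i'+\frac{n-j}n\,b\T-z\I\Big)^{-1},\qquad
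\bP_j=\Big(\sum_{i<j}\br_i\br_i'+\frac{n-j}n\,b\T-z\I\Big)^{-1}.
\]
Thus $\Q_n=(\B_n-z\I)^{-1}$, the symmetric matrix $\bP_j$ is $\mathcal F_{j-1}$-measurable, and
\begin{equation}\label{swap}
\Q_j^{-1}=\bP_j^{-1}+\br_j\br_j',\qquad \Q_{j-1}^{-1}=\bP_j^{-1}+\frac bn\T .
\end{equation}

By conjugation it suffices to estimate these objects for $z\in\CC^+$. Let $z$ range over a bounded subset of $\CC^+$ and put $\eta=\min(1,\Im z)$. In this subsection the constants in $O(\cdot)$ are of the form $K\eta^{-N}$, with $N$ a numerical constant. For matrices, $O(\cdot)$ refers to the spectral norm.

Since $\Im b\le0$ by \eqref{b}, the matrices inverted above have imaginary part at most $-\eta\I$. Hence $\|\Q_j\|,\|\bP_j\|\le1/\eta$, and $\bP_j=\Q_{j-1}+O(1/n)$. Define
\[
\beta_j=\frac1{1+\br_j'\bP_j\br_j}=1-\br_j'\Q_j\br_j,\qquad \eps_j=\eps_j(\bP_j),\qquad
\delta_j=\frac1n\tr\T(\bP_j-\Q_0),\qquad \gamma_j=b(\eps_j+\delta_j).
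\]
These four quantities, and also $b$ and $1/b$, are $O(1)$. By \eqref{fix},
\begin{equation}\label{beta}
1+\gamma_j=b(1+\br_j'\bP_j\br_j),\qquad\text{so}\qquad b-\beta_j=\beta_j\gamma_j=b\gamma_j-\beta_j\gamma_j^2 .
\end{equation}

\begin{lemma}\label{basic}
Let $\bD_j=\Q_j-\Q_{j-1}$. If $\C$ is $\mathcal F_{j-1}$-measurable and $\|\C\|\le1$, then
\begin{equation}\label{step}
\E_{j-1}\tr(\C\bD_j)=O(|\delta_j|+n^{-1}),\qquad \E_{j-1}|\tr(\C\bD_j)|^2=O(|\delta_j|^2+n^{-1}).
\end{equation}
If $\C$ is deterministic and $\|\C\|\le1$, then for all $j\le n$
\begin{equation}\label{gron}
\E|\tr\C(\Q_j-\Q_0)|^2\le\exp(K\eta^{-N}).
\end{equation}
\end{lemma}

\begin{proof}
The Sherman-Morrison formula and the resolvent identity, applied to \eqref{swap}, give
\begin{equation}\label{Delta}
\bD_j=-\beta_j\bP_j\br_j\br_j'\bP_j+\frac bn\bP_j\T\bP_j+O(n^{-2}).
\end{equation}
Put $\X=\bP_j\C\bP_j$. By \eqref{beta},
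\begin{align*}
\tr(\C\bD_j)&=-\beta_j\eps_j(\X)+\beta_j\gamma_j\,n^{-1}\tr(\T\X)+O(n^{-1})\\
&=-b\,\eps_j(\X)+b\gamma_j\,n^{-1}\tr(\T\X)+O\big(|\eps_j(\X)|^2+|\gamma_j|^2+n^{-1}\big).
\end{align*}
Lemma \ref{quad} shows that $\E_{j-1}\eps_j(\X)$ and $\E_{j-1}|\eps_j(\X)|^2$ are $O(n^{-1})$. It also gives $\E_{j-1}\gamma_j=O(|\delta_j|+n^{-1})$ and $\E_{j-1}|\gamma_j|^2=O(|\delta_j|^2+n^{-1})$. The second line now yields the first bound in \eqref{step}, and the first line yields the second bound.

Let $e_j$ be the supremum over $\C$ of the left side of \eqref{gron}. Then $e_0=0$ and $\E|\delta_j|^2=O(n^{-2}(1+e_{j-1}))$. Split $\sum_{i\le j}\tr(\C\bD_i)$ into a martingale and its compensator. By \eqref{step},
\[
\E\Big|\sum_{i\le j}\tr(\C\bD_i)\Big|^2\le2\sum_{i\le j}\E|\tr(\C\bD_i)|^2+2n\sum_{i\le j}\E|\E_{i-1}\tr(\C\bD_i)|^2=O\Big(1+\frac1n\sum_{i<j}e_i\Big).
\]
The discrete Gronwall inequality gives \eqref{gron}.
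\end{proof}

\subsection{Proof of Theorem \ref{lsd}}

Take $\C=\I$ and $j=n$ in \eqref{gron}. The Stieltjes transforms of $F^{\B_n}$ and $F^{c_n,\tilde H_p}$ then differ at each $z\in\CC^+$ by $O(1/p)$ in $L^2$. Since $\sum_np^{-2}<\infty$, the difference tends to zero almost surely on a countable dense subset of $\CC^+$. The laws $F^{c_n,\tilde H_p}$ have uniformly bounded supports (Lemma \ref{loc}), and $\tilde H_p\to H$. Every limit point of $\um_0$ therefore solves \eqref{mp}, and uniqueness gives $F^{c_n,\tilde H_p}\to F^{c,H}$. The theorem follows. \qed

\subsection{Proof of Theorem \ref{clt}}

\subsubsection{Sketch of the proof}

Fix a compact interval $J$ that contains $I_c$ in its interior and lies inside both contours. Put $\Omega=\CC\setminus J$. By Lemma \ref{det}, the functions $\Lambda_n$ and $\Gamma_n$ are analytic on $\Omega$ and $\Omega^2$, and locally bounded uniformly in $n$. It suffices to prove that every subsequence has a further subsequence along which $\Y_n$ and $\bxi_n$ converge to the same law. By Montel's theorem we may thus assume that $\Lambda_n\to\Lambda$ and $\Gamma_n\to\Gamma$ locally uniformly.

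The process to be studied is
\[
M_n(z)=\tr(\B_n-z\I)^{-1}-p\,m_0(z)=\tr(\Q_n-\Q_0).
\]
Step 1 computes the conditional covariances of the $b\eps_j$. Step 2 proves a CLT for a primitive of $-M_n$ at non-real points. Step 3 passes to the contour, and Step 4 verifies \eqref{match}.

In Steps 1 and 2 the non-real points $z,\zt$ are fixed, and constants may depend on them. By Lemmas \ref{basic} and \ref{quad}, uniformly in $j$,
\begin{equation}\label{small}
\E|\delta_j|^2=O(n^{-2}),\qquad \E|\gamma_j|^2=O(n^{-1}),\qquad \E|\tr(\C\bD_j)|^2=O(n^{-1})
\end{equation}
for bounded $\mathcal F_{j-1}$-measurable $\C$.

\subsubsection{The four steps}

\noindent\textbf{Step 1: Conditional covariances.}
Let $\psi_j=\psi_j(z,\zt)=b\tilde b\,n^{-1}\tr(\T\Q_j\T\tilde\Q_j)$. These variables are bounded, and $\psi_0=\kappa=\kappa(z,\zt)$. Their increments are
\[
\psi_j-\psi_{j-1}=\frac{b\tilde b}n\Big[\tr(\T\tilde\Q_{j-1}\T\bD_j)+\tr(\T\Q_{j-1}\T\tilde\bD_j)+\tr(\T\bD_j\T\tilde\bD_j)\Big].
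\]
By \eqref{small}, the first two traces are $O(n^{-1/2})$ in $L^1$. By \eqref{Delta}, $\bD_j$ is a bounded rank-one matrix plus $O(1/n)$, so the third trace equals
\[
\beta_j\tilde\beta_j\,(\br_j'\bP_j\T\tilde\bP_j\br_j)^2+O(n^{-1}).
\]
Here $\beta_j$, $\tilde\beta_j$ and $\br_j'\bP_j\T\tilde\bP_j\br_j$ are bounded. They differ from $b$, $\tilde b$ and $\psi_{j-1}/(b\tilde b)$, respectively, by $O(n^{-1/2})$ in $L^1$. Therefore
\[
\E\big|\psi_j-\psi_{j-1}-\psi_{j-1}^2/n\big|=O(n^{-3/2}).
\]
This is an Euler scheme for $y'=y^2$, $y(0)=\kappa$. The solution $y(t)=\kappa/(1-t\kappa)$ is bounded on $[0,1]$ uniformly in $n$, by Lemma \ref{det}. Hence $d_j=\E|\psi_j-y(j/n)|$ satisfies $d_0=0$ and $d_j\le(1+K/n)d_{j-1}+Kn^{-3/2}$. So $d_j=O(n^{-1/2})$, and
\begin{equation}\label{riccati}
\frac1n\sum_{j=1}^n\psi_{j-1}=\int_0^1y(t)\,dt+o_p(1)=-\log(1-\kappa)+o_p(1).
\end{equation}

Next consider the symmetric bilinear form $U$. The term $\tr(\T\X\T\Y)$ cancels in \eqref{U}, which leaves
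\[
|U(\X,\Y)|\le K\|\Y\|\Big\{\frac{|\tr\T\X|+|\tr\T^2\X|}n+\Big(\frac1n\sum_{i=1}^p|(\T^{1/2}\X\T^{1/2})_{ii}|^2\Big)^{1/2}\Big\}.
\]
The sum over $i$ is the average of $|\tr(\T^{1/2}\D\T^{1/2}\X)|^2$ over all diagonal matrices $\D$ with entries $\pm1$. For $\X=\bP_j-\Q_0$, the expression in braces is thus $O(n^{-1/2})$ in $L^1$, by \eqref{gron}. It follows that
\[
\E|U(b\bP_j,\tilde b\tilde\bP_j)-U(\R,\tilde\R)|=O(n^{-1/2}).
\]
Combining this with \eqref{cov} and \eqref{riccati}, we obtain
\begin{equation}\label{bracket}
\sum_{j=1}^n\E_{j-1}(b\eps_j\,\tilde b\tilde\eps_j)=\frac1n\sum_{j=1}^n\big[2\psi_{j-1}+U(b\bP_j,\tilde b\tilde\bP_j)\big]+o(1)=\Gamma_n(z,\zt)+o_p(1).
\end{equation}

\medskip
\noindent\textbf{Step 2: The log-determinant.}
For $z\in\CC^+$ define
\[
L_n(z)=\sum_{j=1}^n\big[\log(1+\gamma_j)-\ell_j+1-b\big],\qquad
\ell_j=\int_0^1\frac bn\tr\Big[\T\Big(\bP_j^{-1}+\frac{tb}n\T\Big)^{-1}\Big]dt,
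\]
and put $L_n(\bar z)=\overline{L_n(z)}$. By \eqref{fix} and \eqref{beta}, $1+\gamma_j$ is the quotient of $1+\br_j'\bP_j\br_j$, whose argument lies in $[0,\pi)$, by $1+n^{-1}\tr(\T\Q_0)$, whose argument lies in $(0,\pi)$. We may therefore use the principal logarithm, and $L_n$ is analytic off the real axis.

From \eqref{swap} we have $1+\gamma_j=b\det\bP_j/\det\Q_j$ and $e^{\ell_j}=\det\bP_j/\det\Q_{j-1}$. The product over $j$ telescopes:
\[
e^{L_n(z)}=b^ne^{n(1-b)}\,\frac{\det(\B_n-z\I)}{\det(b\T-z\I)} .
\]
Taking the logarithmic derivative and using \eqref{fix} gives
\begin{equation}\label{prim}
L_n'=b'\big[n(b^{-1}-1)-\tr(\T\Q_0)\big]-\tr\Q_n+\tr\Q_0=-M_n .
\end{equation}

Now we expand each summand. The modulus of $1+\gamma_j=b/\beta_j$ is bounded above and below, and the inverses in $\ell_j$ have norm at most $1/\eta$. Hence
\begin{align*}
\log(1+\gamma_j)&=b\eps_j+b\delta_j-\tfrac12(b\eps_j)^2+O\big(|\eps_j|^3+|\eps_j\delta_j|+|\delta_j|^2\big),\\
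\ell_j&=\frac bn\tr(\T\bP_j)-\frac{b^2}{2n^2}\tr(\T\bP_j\T\bP_j)+O(n^{-2})=1-b+b\delta_j-\frac{\psi_{j-1}(z,z)}{2n}+O(n^{-2}).
\end{align*}
\emph{The terms $b\delta_j$ cancel.} The remainders sum to $o(1)$ in $L^1$, by \eqref{mom} and \eqref{small}. Thus
\begin{equation}\label{key}
L_n(z)=\sum_{j=1}^nb\eps_j-\frac12\sum_{j=1}^n(b\eps_j)^2+\frac1{2n}\sum_{j=1}^n\psi_{j-1}(z,z)+o_p(1).
\end{equation}
In the second sum we may replace $\eps_j^2$ by $\E_{j-1}\eps_j^2$. Indeed, the difference is a martingale of variance at most $K\sum_j\E|\eps_j|^3=o(1)$. By \eqref{bracket} and \eqref{riccati}, the second and third terms of \eqref{key} add up to
\[
-\tfrac12\Gamma_n(z,z)-\tfrac12\log(1-\kappa(z,z))+o_p(1)=\Lambda_n(z)+o_p(1).
\]

For the first term we use the martingale CLT \citep[Corollary 3.1]{HH80} in the following form. If $X_{nj}$ are real martingale differences with $\sum_j\E_{j-1}X_{nj}^2\to v$ in probability for a constant $v$, and $\sum_j\E|X_{nj}|^3\to0$, then $\sum_jX_{nj}$ converges in law to $N(0,v)$. By \eqref{mom}, centring each $\eps_j$ conditionally changes $\sum_jb\eps_j$ and \eqref{bracket} by $o(1)$, and the third moment condition holds. Real and imaginary parts at $z$ are linear combinations of the values at $z$ and $\bar z$, so \eqref{bracket} supplies all the conditional covariances. By the Cram\'er-Wold device, the finite-dimensional distributions of $L_n$ on $\CC\setminus\mathbb R$ converge to those of a Gaussian process with mean $\Lambda$ and covariance $\Gamma$.

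\medskip
\noindent\textbf{Step 3: Passage to the contour.}
Let $\widehat M_n=M_n$ if all eigenvalues of $\B_n$ lie in $J$, and $\widehat M_n=0$ otherwise. This is a random analytic function on $\Omega$. By Lemma \ref{loc}, it equals $M_n$ with probability tending to one. By \eqref{gron}, $\E|\widehat M_n(z)|\le\exp(K\eta^{-N})$ for non-real $z$ in any bounded set. Lemma \ref{carleman} shows that $(\widehat M_n)$ is tight for locally uniform convergence on $\Omega$. Passing to a further subsequence, we may assume that it converges in law to a random analytic function $M$.

For non-real $z$ and real $t\neq0$, \eqref{prim} gives
\[
\frac1t\int_z^{z+t}M_n(v)\,dv=-\frac{L_n(z+t)-L_n(z)}t .
\]
By Step 2, the corresponding averages of $M$ are jointly Gaussian. Their means and covariances are difference quotients of $-\Lambda$ and $\Gamma$. Letting $t\to0$, we see that $M$ is Gaussian on $\CC\setminus\mathbb R$, with mean $-\Lambda'$ and covariance $\partial_z\partial_{\zt}\Gamma$. By continuity the same is true on all of $\Omega$.

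With probability tending to one, Cauchy's formula gives
\[
Y_{ni}=-\frac1{2\pi\mathrm i}\oint_{\mathcal C_a}f_i(z)\widehat M_n(z)\,dz,\qquad a=1,2 .
\]
So $\Y_n$ converges in law to the vector of the same integrals of $M$, which is Gaussian. By \eqref{match}, its mean and covariance are the limits of those of $\bxi_n$. It remains to verify \eqref{match}.

\medskip
\noindent\textbf{Step 4: Identification of the kernels.}
Recall that $\rho=1-b=n^{-1}\tr(\T\R)$. Put $\chi=n^{-1}\tr(\T^2\R)$ and $\alpha_2=p^{-1}\tr\T^2$. From $\T\R=\I+u\R$ and $\tr\T=p$ we get $\chi=c_n-\rho/m$. Since $\R^\circ=\R-(\rho/c_n)\I$,
\begin{equation}\label{UR}
U(\R,\tilde\R)=\frac2{c_n}\big(\alpha_2\rho\tilde\rho-\rho\tilde\chi-\chi\tilde\rho\big)
+(\tau-3)\Big[c_ng_p(u,\tilde u)+\frac{\zeta_p\rho\tilde\rho}{c_n}-\rho h_p(\tilde u)-\tilde\rho h_p(u)\Big].
\end{equation}
By \eqref{kappa}, $(1-\kappa)^{-1}=(m-\tilde m)/[m\tilde m(z-\zt)]$. Substituting this and $\chi=c_n-\rho/m$ into $\Gamma_n$ gives the second identity in \eqref{match}.

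For the first identity, we use
\begin{gather*}
\kappa(z,z)=c_n\int\frac{m^2t^2\,d\tilde H_p(t)}{(1+mt)^2},\qquad 1-\kappa(z,z)=\frac{m^2}{m'},\qquad u'=\frac{m'}{m^2},\\
\rho'=c_nm'\int\frac{t\,d\tilde H_p(t)}{(1+mt)^2},\qquad \chi'=c_nm'\int\frac{t^2\,d\tilde H_p(t)}{(1+mt)^2},\qquad
\alpha_2\rho-\chi=c_nm\int\frac{\alpha_2t-t^2}{1+mt}\,d\tilde H_p(t).
\end{gather*}
The derivative of $-\frac12\log(1-\kappa(z,z))$ is the first term of $\mu_1$. By \eqref{UR}, the derivative of $\frac12U(\R,\R)$ is
\[
-\frac{2\rho\chi'}{c_n}+\frac{2\rho'(\alpha_2\rho-\chi)}{c_n}
+(\tau-3)\Big[u'\big(c_n\partial_1g_p(u,u)-\rho h_p'(u)\big)+\frac{\rho'}{c_n}\big(\zeta_p\rho-c_nh_p(u)\big)\Big].
\]
The bracket is $\mu_2$. The first two terms are the remaining terms of $\mu_1$, with $\alpha_2$ in place of $p^{-1}\tr\A^2$. This replacement costs $O(1/p)\rho\rho'$, which is $O(1/p)$ locally uniformly on $\Omega$. This proves \eqref{match}, and with it Theorem \ref{clt}. \qed

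\appendix
\section{Auxiliary lemmas}

\subsection{Statements}

Assumptions (a)--(c) are in force. The interval $J$ is compact and contains $I_c$ in its interior, and $\Omega=\CC\setminus J$.

\begin{lemma}\label{quad}
Write $\eps=\eps_1$. Uniformly over deterministic complex matrices $\C$ with $\|\C\|\le1$,
\begin{equation}\label{mom}
|\eps(\C)|\le K,\qquad \E\eps(\C)=o(n^{-1}),\qquad \E|\eps(\C)|^2\le Kn^{-1},\qquad \E|\eps(\C)|^3=o(n^{-1}).
\end{equation}
Uniformly over deterministic complex symmetric $\X,\Y$ of norm at most one,
\begin{equation}\label{cov}
n\,\E\,\eps(\X)\eps(\Y)=\frac2n\tr(\T\X\T\Y)+U(\X,\Y)+o(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{loc}
For large $n$, the law $F^{c_n,\tilde H_p}$ is supported in $J$. With probability tending to one, so is $F^{\B_n}$.
\end{lemma}

\begin{lemma}\label{det}
The functions $b$ and $\R$ extend analytically to $\Omega$ and are locally bounded there, uniformly in large $n$. On each compact subset of $\Omega^2$, $|\kappa|$ is bounded by a constant smaller than one that does not depend on $n$. Moreover,
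\begin{equation}\label{kappa}
z-\zt=(u-\tilde u)(1-\kappa(z,\zt)).
\end{equation}
\end{lemma}

\begin{lemma}\label{carleman}
Let $\Phi_n$ be random analytic functions on $\Omega$, and let $N\ge1$ be an integer. Suppose that for each bounded subset of $\Omega$ there is a constant $K$ such that $\sup_n\E|\Phi_n(z)|\le\exp(K|\Im z|^{-N})$ at its non-real points. Then $(\Phi_n)$ is tight for locally uniform convergence on $\Omega$.
\end{lemma}

\subsection{Proof of Lemma \ref{quad}}

Write $\z=\z_1$ and $q(\W)=p^{-1/2}(\z'\W\z-\tr\W)$. For symmetric $\W_1,\W_2$, direct expansion gives
\begin{equation}\label{qcov}
\E\,q(\W_1)q(\W_2)=p^{-1}\big[2\tr(\W_1\W_2)+(\tau-3)\tr(\W_1\circ\W_2)\big].
\end{equation}

We claim that the variables $|q(\W)|^2$, for $p\ge1$ and $\|\W\|\le K$, are uniformly integrable. Write $\z=\y+\bv$, where $y_i$ is $z_i1_{\{|z_i|\le\lambda\}}$ minus its mean. For i.i.d.\ centred bounded coordinates one has
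\[
\E|\y'\W\y-\E\y'\W\y|^4\le K_\lambda(\tr\W\W^*)^2
\]
\citep{W60}. Each of the bilinear forms $\y'\W\bv$, $\bv'\W\y$ and $\bv'\W\bv$ has variance at most $K(\E v_1^4)^{1/2}\tr\W\W^*$, and $\E v_1^4\to0$ as $\lambda\to\infty$. Thus the family $q(\W)$ lies arbitrarily close in $L^2$ to a family bounded in $L^4$. This proves the claim.

Put $s=\z'\A\z/p=1+q(\A)/\sqrt p$ and $D=\{\|\z\|^2\ge p/2\}$. The bound $\E e^{-tz_{11}^2}\le e^{-t+\tau t^2/2}$, with $t=1/(2\tau)$, gives $\PP(D^c)\le e^{-p/(8\tau)}$. Let $\theta=1/s$ on $D$ and $\theta=0$ elsewhere. Then
\[
0\le\theta\le2/a_1,\qquad \theta\to1\ \text{in probability},\qquad \theta=1_D-\theta q(\A)/\sqrt p .
\]

The first bound in \eqref{mom} is clear. For the others we may replace $\C$ by its symmetric part. Define the traceless matrix
\[
\W=\A^{1/2}\C\A^{1/2}-p^{-1}\tr(\A\C)\,\A .
\]
On $D$ we have the exact identity $n\br_1'\C\br_1-\tr(\A\C)=\z'\W\z/s$. Hence
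\begin{equation}\label{exact}
n\eps(\C)=\sqrt p\,\theta q(\W)+\tr[(\A-\T)\C]+O(p)1_{D^c}.
\end{equation}
Comparing \eqref{qcov} with \eqref{T} shows that $\tr[(\A-\T)\C]=\E\,q(\A)q(\W)$. Since $\E q(\W)=0$, the formula for $\theta$ gives
\[
n\,\E\eps(\C)=\E\big[(1-\theta)q(\A)q(\W)\big]-\sqrt p\,\E[1_{D^c}q(\W)]+O(p)\PP(D^c).
\]
This is $o(1)$, by uniform integrability and the bound on $\PP(D^c)$.

For the same reasons, \eqref{exact} gives $\sqrt n\,\eps(\C)=\sqrt{c_n}\,q(\W)+o(1)$ in $L^2$, uniformly in $\C$. This proves the second moment bound. It also shows that $n|\eps(\C)|^2$ is uniformly integrable. As $\eps(\C)$ is bounded and tends to zero in probability, $\E[n|\eps(\C)|^2\cdot|\eps(\C)|]\to0$.

Finally, $\|\T-\A\|\to0$ implies $\|\W-\T^{1/2}\C^\circ\T^{1/2}\|\to0$. So \eqref{qcov} yields $n\,\E\,\eps(\X)\eps(\Y)=V(\X^\circ,\Y^\circ)+o(1)$, which is \eqref{cov}. \qed

\subsection{Proof of Lemma \ref{loc}}

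It is classical that $F^{c_n,\tilde H_p}$ is supported between $\lambda_{\min}^{\T}1_{\{c_n<1\}}(1-\sqrt{c_n})^2$ and $\lambda_{\max}^{\T}(1+\sqrt{c_n})^2$; see \citet[Section 1]{BS04}. This gives the first assertion.

Let $s_j=\z_j'\A\z_j/p$. The uniform integrability proved above gives, for each $t>0$,
\[
\PP\Big(\max_j|s_j-1|>t\Big)\le\frac n{pt^2}\,\E\big[q(\A)^2\,1_{\{|q(\A)|>t\sqrt p\}}\big]\to0 .
\]
Outside this event, for $t<1$, the matrix $\B_n$ lies between $(1+t)^{-1}$ and $(1-t)^{-1}$ times $n^{-1}\A^{1/2}\Z\Z'\A^{1/2}$, where $\Z=(z_{ij})$. Under Assumptions (a) and (c), the largest eigenvalue of $\Z\Z'/n$ tends to $(1+\sqrt c)^2$ \citep{YBK88}. If $c<1$, the smallest tends to $(1-\sqrt c)^2$ \citep{BY93}. Since $\B_n\ge0$ and $\|\T-\A\|\to0$, the second assertion follows by taking $t$ small. \qed

\subsection{Proof of Lemma \ref{det}}

The assertions about $b$ follow from \eqref{b} and Lemma \ref{loc}. For each eigenvalue $t$ of $\T$, the function $(bt-z)^{-1}$ maps $\CC^+$ into itself and is asymptotic to $-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure. By \eqref{fix}, the average of these $p$ measures is $F^{c_n,\tilde H_p}$, so each of them is supported in $J$. Thus $\Q_0$ is analytic on $\Omega$, with $\|\Q_0\|\le1/\operatorname{dist}(z,J)$. It follows that $1/b$, $u=z/b$ and $\R=b\Q_0$ are analytic and locally bounded, and that $\|\R\|\le K/|z|$ near infinity.

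Subtract the identity $z=u-n^{-1}\tr(u\T\R)$ at the points $z$ and $\zt$, and use $u\R-\tilde u\tilde\R=(u-\tilde u)\T\R\tilde\R$. This gives \eqref{kappa}. For non-real $z$, the numbers $\Im u$ and $\Im z$ have the same sign, so $\kappa(z,\bar z)<1$. Since $\kappa(z,\bar z)=n^{-1}\tr[\T\R(\T\R)^*]$, the Cauchy-Schwarz inequality and continuity give $|\kappa|\le1$ on $\Omega^2$.

Suppose that $|\kappa|$ came arbitrarily close to one on a compact set, as $n$ varies. Montel's theorem would produce an analytic limit that is bounded by one, attains modulus one, and vanishes as $z\to\infty$. This contradicts the maximum principle on the connected set $\Omega$. \qed

\subsection{Proof of Lemma \ref{carleman}}

By Markov's inequality and Montel's theorem, it is enough to show that each point of $\Omega$ has a neighbourhood on which $\E\sup|\Phi_n|$ is bounded in $n$. At a non-real point this follows from Cauchy's formula on a small circle.

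Let $x\in\Omega$ be real, and choose $d>0$ so that the closed disc of radius $d$ about $x$ lies in $\Omega$. Let $S$ be the closed rhombus with vertices $x\pm d$ whose sides make the angle $\alpha=\pi/(3N+3)$ with the real axis. Define
\[
\omega(z)=\exp\big\{-(z-x+d)^{-N-1}-(x+d-z)^{-N-1}\big\}.
\]
On $S$, each of the two powers has real part at least half its modulus. So $\omega$ extends continuously to $S$, with value zero at $x\pm d$. A point $z\in\partial S$ is at distance $|\Im z|/\sin\alpha$ from the nearer real vertex, and hence
\[
|\omega(z)|\le\exp\big\{-\tfrac12(\sin\alpha)^{N+1}|\Im z|^{-N-1}\big\}.
\]
Consequently $|\omega(z)|\,\E|\Phi_n(z)|$ is bounded on $\partial S$, uniformly in $n$. For $z_0$ in a small disc about $x$,
\[
\Phi_n(z_0)=\frac1{2\pi\mathrm i\,\omega(z_0)}\oint_{\partial S}\frac{\omega(z)\Phi_n(z)}{z-z_0}\,dz .
\]
Taking the supremum over $z_0$ and then the expectation gives the required bound. \qed

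\begin{thebibliography}{99}

\bibitem[Bai and Silverstein(2004)]{BS04} Bai, Z.~D. and Silverstein, J.~W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 553--605.

\bibitem[Bai and Yin(1993)]{BY93} Bai, Z.~D. and Yin, Y.~Q. (1993). Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. \emph{Ann. Probab.} 21, 1275--1294.

\bibitem[Carleman(1926)]{C26} Carleman, T. (1926). Extension d'un th\'eor\`eme de Liouville. \emph{Acta Math.} 48, 363--366.

\bibitem[Chen and Wang(2025)]{CW25} Chen, H. and Wang, C. (2025). Spectral analysis of spatial-sign covariance matrices for heavy-tailed data with dependence. arXiv:2502.10943.

\bibitem[Cipolloni et~al.(2024)]{CES24} Cipolloni, G., Erd\H{o}s, L. and Schr\"oder, D. (2024). Mesoscopic central limit theorem for non-Hermitian random matrices. \emph{Probab. Theory Related Fields} 188, 1131--1182.

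\bibitem[Girko(1998)]{G98} Girko, V.~L. (1998). A refinement of the central limit theorem for random determinants. \emph{Theory Probab. Appl.} 42, 121--129.

\bibitem[Hall and Heyde(1980)]{HH80} Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Levinson(1940)]{L40} Levinson, N. (1940). \emph{Gap and Density Theorems}. American Mathematical Society.

\bibitem[Li et~al.(2022)]{LWYZ} Li, W., Wang, Q., Yao, J. and Zhou, W. (2022). On eigenvalues of a high-dimensional spatial-sign covariance matrix. \emph{Bernoulli} 28, 606--637. Numbering refers to arXiv:1901.10549.

\bibitem[Li and Zhou(2017)]{LZ17} Li, W. and Zhou, W. (2017). On spectral properties of high-dimensional spatial-sign covariance matrices in elliptical distributions with applications. arXiv:1705.06427.

\bibitem[Locantore et~al.(1999)]{L99} Locantore, N., Marron, J.~S., Simpson, D.~G., Tripoli, N., Zhang, J.~T. and Cohen, K.~L. (1999). Robust principal component analysis for functional data. \emph{Test} 8, 1--73.

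\bibitem[Ma and Misiakiewicz(2026)]{MM26} Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem[Mar\v{c}enko and Pastur(1967)]{MP67} Mar\v{c}enko, V.~A. and Pastur, L.~A. (1967). Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR Sb.} 1, 457--483.

\bibitem[Najim and Yao(2016)]{NY16} Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.} 26, 1837--1887.

\bibitem[Pan and Zhou(2008)]{PZ08} Pan, G.~M. and Zhou, W. (2008). Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} 18, 1232--1270.

\bibitem[Silverstein(1995)]{S95} Silverstein, J.~W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 331--339.

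\bibitem[Visuri et~al.(2000)]{V00} Visuri, S., Koivunen, V. and Oja, H. (2000). Sign and rank covariance matrices. \emph{J. Statist. Plann. Inference} 91, 557--575.

\bibitem[von Soosten and Warzel(2019)]{SW19} von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24. arXiv:1906.10677.

\bibitem[Whittle(1960)]{W60} Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory Probab. Appl.} 5, 302--305.

\bibitem[Yang et~al.(2021)]{YZC21} Yang, X., Zheng, X. and Chen, J. (2021). Testing high-dimensional covariance matrices under the elliptical distribution and beyond. \emph{J. Econometrics} 221, 409--423.

\bibitem[Yin et~al.(1988)]{YBK88} Yin, Y.~Q., Bai, Z.~D. and Krishnaiah, P.~R. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78, 509--521.

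\bibitem[Yin and Zhou(2026)]{YZ26} Yin, Y. and Zhou, W. (2026). The geometry of spectral fluctuations: on near-optimal conditions for universal Gaussian CLTs, with statistical applications. arXiv:2605.11372.

\end{thebibliography}

\end{document}
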